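\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{_{#1\wedge\cdot}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ave}{Ave}

\title{Functional It\=o calculus in Hilbert spaces\\ for functionals with Lipschitz gradient}
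\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosestolato proved a path-dependent It\=o formula in Hilbert spaces for functionals whose first two G\^ateaux derivatives extend continuously to directions with jumps. We consider functionals that are only locally Lipschitz in time and have a locally Lipschitz gradient. For an arbitrary continuous semimartingale, we prove the formula whenever a time derivative and a vertical Hessian exist almost everywhere along the process, with no continuity required of either. For solutions of path-dependent SDEs with Lipschitz coefficients, possibly degenerate, we show that the derivatives in the formula exist automatically and that the formula holds with no further hypothesis. We apply this to Kolmogorov equations with multiplicative noise. Finally, we show that the Lipschitz condition on the coefficients is sharp: under any weaker modulus of continuity of the drift, the formula fails for a twice continuously G\^ateaux differentiable functional.
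\end{abstract}

\section{Introduction}

This paper studies how much regularity is needed in the path-dependent It\=o formula of Rosestolato \cite{R}.

Functional It\=o calculus goes back to Dupire \cite{D} and to Cont and Fourni\'e \cite{CF10,CF13}. Their functionals are defined on c\`adl\`ag paths, and their horizontal and vertical derivatives satisfy continuity conditions. A Hilbert space version of that formula is given in \cite[Proposition B.1]{GK}. For functionals defined on continuous paths only, Ahn \cite{A} and Imkeller and Pr\"omel \cite{IP} work in finite dimension with two continuous Fr\'echet derivatives. In \cite[Theorem 3.8]{R} the paths take values in a Hilbert space and the derivatives are G\^ateaux derivatives. There, the time derivative must be continuous in the path. The two space derivatives must be bounded, must have jointly sequentially continuous extensions to directions with jumps, and must be right-continuous in time.

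Several results dispense with the second derivative. Bouchard, Loeper and Tan \cite{BLT} identify the martingale part of a $\mathbb C^{0,1}$ functional and leave an orthogonal remainder. For L\'evy processes, Houdr\'e and V\'iquez \cite{HV} express the remainder through local time. The weak derivatives of \cite{CF13,CK} are defined from the semimartingale decomposition itself. Without path dependence, the It\=o--Krylov formula \cite{K} allows generalized second derivatives when the noise is finite dimensional and non-degenerate.

Let $H$ be a separable Hilbert space and $\W=C([0,T],H)$. We consider non-anticipative functionals $u\colon[0,T]\times\W\to\R$ that satisfy, locally,
\[
|u(t,x\st s)-u(s,x)|\le L(t-s),\qquad |\partial u(t,x)-\partial u(t,y)|\le L|x-y|,
\]
where $\partial u$ is the derivative in the path. We prove three results.
\begin{enumerate}[(1)]
\item Let $X$ be any continuous $H$-valued semimartingale. The It\=o formula for $u(t,X)$ holds as soon as the left time derivative and a vertical Hessian exist almost everywhere along $X$ (Theorem~\ref{T1}). The Hessian exists wherever $u(t,\cdot)$ is twice Fr\'echet differentiable, and also under the hypotheses of \cite{R}. So this contains \cite[Theorem 3.8]{R}.
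\item Let $X$ solve a path-dependent SDE with Lipschitz coefficients. Then nothing more has to be assumed on $u$. The time derivative and the second derivative in the directions of the noise exist as limits in measure of difference quotients, and the formula holds with them (Theorem~\ref{T2}). No ellipticity is needed.
\item For every modulus of continuity weaker than Lipschitz, there is an SDE in $\R^4$, with constant diffusion coefficient and a drift having that modulus, for which the formula fails. The functional has bounded and continuous G\^ateaux derivatives up to order two (Theorem~\ref{T4}).
\end{enumerate}
Together, (2) and (3) settle whether the extension hypothesis of \cite{R} can simply be deleted. It can be for Lipschitz SDEs, and it cannot be for general It\=o processes. Our class of functionals neither contains Dupire's class nor is contained in it, since the latter does not require a Lipschitz gradient.

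The proofs compare $u$ with its Taylor expansion over a short time window, expanding from the right end of the window. Second derivatives concentrate at the present time by a classical inequality of Orlicz. In finite dimension, the automatic extension of bilinear forms to a jump at the present time was already used by Mohammed \cite{Mo}. For SDEs we differentiate along Cameron--Martin shifts, as in the Rademacher theorem of Enchev and Stroock \cite{ES}. A small ball argument then passes from typical Brownian increments to all increments. The counterexample is glued from infinitely many scales, in the spirit of Whitney \cite{Wh}.

Section~\ref{S2} introduces the functionals and their derivatives. Section~\ref{S3} treats semimartingales and Section~\ref{S4} treats Lipschitz SDEs. Section~\ref{S5} gives the application to Kolmogorov equations, and Section~\ref{S6} the counterexample.

\section{Preliminaries}\label{S2}

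\subsection{Notation}

We fix $T>0$ and a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. $H$ and $U$ are real separable Hilbert spaces with orthonormal bases $(e_i)$ and $(e'_m)$. The first $N$ basis vectors span $H_N$ and $U_N$, and $P_N$ is the orthogonal projection onto $H_N$. An operator-valued map is called measurable when its matrix entries are.

The space $\W$ carries the supremum norm. Its dual $\W^*$ is the space of $H$-valued measures on $[0,T]$ with the total variation norm, and $\mu.v$ denotes the pairing. All these norms, and operator norms, are written $|\cdot|$. We put $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. The path $x$ stopped at $t$ is $x\st t$. For $\delta>0$ we define the ramp
\[
\rho_{t,\delta}(s)=\min\{1,(1+(s-t)/\delta)^+\},\qquad s\in[0,T].
\]
It tends pointwise to $\one_{[t,T]}$ as $\delta\to0$.

A compact set $K\subset\W$ is \emph{admissible} if it is convex, contains $0$, and is stable under stopping. Every compact set lies in an admissible one. $K_\varrho$ is the closed $\varrho$-neighbourhood of $K$.

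As in \cite{R}, $\mathcal G^2$ is the class of continuous, twice G\^ateaux differentiable $f\colon\W\to\R$ such that $\partial f(x).v$ and $\partial^2f(x).(v,w)$ are jointly continuous. The subclass $\mathcal G^2_{\sigma^s}$ consists of those $f$ whose derivatives extend to directions with finitely many jumps, the extensions being sequentially continuous when $x$ converges uniformly and $v,w$ converge pointwise and boundedly.

\subsection{Functionals and their derivatives}

The following assumption is in force in Sections~\ref{S2}--\ref{S4}.

\begin{assumption}\label{A}
The function $u\colon[0,T]\times\W\to\R$ satisfies $u(t,x)=u(t,x\st t)$, and $u(t,\cdot)$ has a G\^ateaux derivative $\partial u(t,x)\in\W^*$ everywhere. For every compact $K\subset\W$ there is $L$ such that, for $x,y\in K$ and $s\le t$,
\begin{equation}\label{lip}
|u(t,x\st s)-u(s,x)|\le L(t-s),\quad |\partial u(t,x)|\le L,\quad |\partial u(t,x)-\partial u(t,y)|\le L|x-y|.
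\end{equation}
\end{assumption}

After increasing $L$, \eqref{lip} holds on $K_\varrho$ for some $\varrho>0$. Otherwise there would be points $x_n,y_n\in K_{1/n}$ violating it with constant $n$, and these points form a relatively compact set. It follows that $u$ is continuous.

The measure $\partial u(t,x)$ is carried by $[0,t]$. We denote its atom at $t$ by $\nabla u(t,x)\in H$, so that
\[
\ip{\nabla u(t,x)}{a}=\lim_{\delta\to0}\partial u(t,x).(\rho_{t,\delta}a).
\]
In particular $\nabla u$ is Borel and non-anticipative. The left time derivative of \cite{R} is
\[
\mathcal D^-u(t,x)=\lim_{h\to0^+}\frac{u(t,x\st{(t-h)})-u(t-h,x)}{h}.
\]
For $0<\delta<t$, let $\W^N_{t,\delta}$ be the set of $H_N$-valued $v\in\W$ with $|v|\le1$ and $v=0$ on $[0,t-\delta]$.

\begin{definition}\label{hess}
Let $t>0$. An operator $\Gamma\in L(H)$ is the \emph{vertical Hessian} of $u$ at $(t,x)$, written $\nabla^2u(t,x)$, if for every $N$
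\[
\lim_{\delta\to0}\ \sup_{v,w\in\W^N_{t,\delta},\ 0<\eps\le\delta}
\Big|\frac{\partial u(t,x+\eps v)-\partial u(t,x)}{\eps}.w-\ip{\Gamma v(t)}{w(t)}\Big|=0.
\]
\end{definition}

Only continuous paths enter this definition. Where the Hessian exists, it has norm at most $L$ for $x\in K$, and its entries are
\begin{equation}\label{entries}
\limsup_{n\to\infty}\ n\big[\partial u(t,x+n^{-1}\rho_{t,1/n}e_i)-\partial u(t,x)\big].(\rho_{t,1/n}e_j).
\end{equation}
These are Borel, non-anticipative functions of $(t,x)$.

\subsection{Concentration at the present time}

For $\nu_1,\dots,\nu_n\in\W^*$, Orlicz's inequality states that
\begin{equation}\label{orl}
\sum_j|\nu_j|^2\le3\Ave\Big|\sum_j\pm\nu_j\Big|^2,
\end{equation}
the average being over all choices of signs. To see it, write $\nu_j=f_j\lambda$ for one positive measure $\lambda$. The inequalities of Khintchine and Minkowski give
\[
\sqrt3\Ave\Big|\sum\pm\nu_j\Big|\ge\int\Big(\sum|f_j|^2\Big)^{1/2}d\lambda\ge\Big(\sum|\nu_j|^2\Big)^{1/2}.
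\]

\begin{lemma}\label{conc}
Let $0<\delta_0<t\le T$. Let $\mathcal K_\delta$ be the space of real Lipschitz functions that vanish on $[0,t-\delta]$ and are constant on $[t,T]$. Let $|k|_*$ denote either the supremum norm $|k|$ or the total variation $\Var k$. Let $E$ be a Banach space satisfying \eqref{orl}, and let $S\colon\mathcal K_{\delta_0}\to E$ be linear, with
\[
|Sk|\le C|k|+\gamma(\delta)|k|_*\qquad(k\in\mathcal K_\delta,\ \delta\le\delta_0),
\]
where $\gamma(0^+)=0$. Then there is $\nu\in E$ such that
\[
\lim_{\delta\to0}\sup\{|Sk-k(t)\nu|:\ k\in\mathcal K_\delta,\ |k|_*\le1\}=0.
\]
\end{lemma}

\begin{proof}
Let $m(\delta)$ be the supremum of $|Sk|$ over $k\in\mathcal K_\delta$ with $|k|_*\le1$ and $k(t)=0$. Suppose that $m(\delta)>c>0$ for all $\delta$. Given $n$ and $\delta$, choose successively $k_1,\dots,k_n$ of this kind with $|Sk_j|>c$. Each $k_j$ can be supported so close to $t$ that $\sum_{i<j}|k_i(s)|\le1$ on its support. Then $|\sum\pm k_j|\le2$, and \eqref{orl} gives $nc^2\le3(2C+n\gamma(\delta))^2$. Letting $\delta\to0$ and then $n\to\infty$ gives a contradiction. Hence $m(0^+)=0$.

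For $k\in\mathcal K_\delta$ with $|k|_*\le1$ we have $|Sk-k(t)S\rho_{t,\delta}|\le2m(\delta)$. Taking $k=\rho_{t,\delta'}$ with $\delta'<\delta$ shows that $S\rho_{t,\delta}$ converges. Its limit is $\nu$.
\end{proof}

\begin{proposition}\label{suff}
Let $t>0$. Suppose that $u(t,\cdot)$ is twice G\^ateaux differentiable at $x$, with bilinear second derivative $B$.
\begin{enumerate}[(i)]
\item The limit $\ip{\Gamma a}{c}=\lim_{\delta\to0}B(\rho_{t,\delta}a,\rho_{t,\delta}c)$ exists for all $a,c\in H$ and defines $\Gamma\in L(H)$.
\item If $\partial u(t,\cdot)$ is Fr\'echet differentiable at $x$, then $\Gamma$ is the vertical Hessian.
\item If $u(t,\cdot)\in\mathcal G^2_{\sigma^s}$, then $\Gamma$ is the vertical Hessian, and $\ip{\Gamma a}{c}$ is the value of the extended second derivative at $(\one_{[t,T]}a,\one_{[t,T]}c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lip}, $B$ is bounded, and it depends only on restrictions to $[0,t]$. Apply Lemma~\ref{conc} to $k\mapsto B(ke_i,\cdot)\in\W^*$, with the supremum norm and $\gamma=0$. This gives measures $\nu_i$ on $[0,t]$. Put $\Gamma e_i=\nu_i(\{t\})$. Lipschitz paths are dense, and the variation of $\nu_i$ on $[t-\delta,t)$ tends to $0$. Therefore
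\[
\lim_{\delta\to0}\sup_{v,w\in\W^N_{t,\delta}}|B(v,w)-\ip{\Gamma v(t)}{w(t)}|=0 .
\]
Since $B$ is bounded, (i) and (ii) follow.

For (iii), take $\delta_n\to0$, $\eps_n\le\delta_n$, and $v_n,w_n\in\W^N_{t,\delta_n}$. We may assume that they are stopped at $t$ and, along a subsequence, that $v_n(t)\to a$ and $w_n(t)\to c$. They then converge pointwise and boundedly to $\one_{[t,T]}a$ and $\one_{[t,T]}c$. The difference quotient in Definition~\ref{hess} equals $\partial^2u(t,x+\theta_n\eps_nv_n).(v_n,w_n)$ for some $\theta_n\in[0,1]$. It converges to the extended derivative, and so does $B(\rho_{t,\delta}a,\rho_{t,\delta}c)$.
\end{proof}

\section{A path-dependent It\=o formula for semimartingales}\label{S3}

Let $\hat t\in[0,T)$ and
\begin{equation}\label{X}
X_t=Y_{\hat t\wedge t}+M_t+A_t .
\end{equation}
Here $Y$ is an $\F_{\hat t}$-measurable random element of $\W$, $M$ is a continuous $H$-valued local martingale, and $A$ is a continuous adapted process with finite total variation process $|A|$. Both $M$ and $A$ vanish on $[0,\hat t]$. Let $\qv M$ be the scalar bracket of $M$. Let $Q$ be the predictable process of nonnegative operators of trace one such that $d\langle M^i,M^j\rangle=\ip{Qe_i}{e_j}\,d\qv M$ (see \cite{Me}). Put
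\[
V_t=u(t,X)-u(\hat t,X)-\int_{\hat t}^t\ip{\nabla u(s,X)}{dX_s}.
\]

\begin{theorem}\label{T1}
Let $u$ satisfy Assumption~\ref{A}, and let $X$ be given by \eqref{X}.
\begin{enumerate}[(i)]
\item The process $V$ has finite variation, and $dV\ll dt+d\qv M$.
\item Suppose that, on $(\hat t,T)\times\Omega$, $\mathcal D^-u(t,X)$ exists $dt\otimes\P$-a.e.\ and the vertical Hessian exists at $(t,X)$ $d\qv M\otimes\P$-a.e. Then, almost surely, for all $t\in[\hat t,T]$,
\begin{equation}\label{ito1}
\begin{split}
u(t,X)=u(\hat t,X)&+\int_{\hat t}^t\mathcal D^-u(s,X)\,ds+\int_{\hat t}^t\ip{\nabla u(s,X)}{dX_s}\\
&+\frac12\int_{\hat t}^t\Tr\big[\nabla^2u(s,X)Q_s\big]\,d\qv M_s .
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption 3.3 of \cite{R} implies \eqref{lip}; the Lipschitz bound in time is obtained in the proof of Theorem 3.8 there. By Proposition~\ref{suff}(iii), the formula of \cite{R} is a special case of \eqref{ito1}. We do not use part (iii) of that assumption, the continuity of $\mathcal D^-u$, or global bounds. Nor do we need $X$ to have moments or absolutely continuous characteristics.
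\end{remark}

We first localize. Call $X$ \emph{confined} if its paths lie in an admissible set $K$ and $\qv M_T+|A|_T$ is bounded by a constant $c$. For general $X$, and given $K$ and $c$, put $\Omega_0=\{X\st{\hat t}\in K\}$ and
\begin{equation}\label{loc}
\tau_0=T\wedge\inf\{t\ge\hat t:\ X\st t\notin K\text{ or }\qv M_t+|A|_t>c\},\qquad X'=\one_{\Omega_0}X\st{\tau_0}.
\end{equation}
Then $X'$ is confined. By tightness, $X'=X$ with probability as close to $1$ as we wish. The hypotheses of (ii) pass to $X'$. Indeed, after $\tau_0$, and off $\Omega_0$, its martingale part is constant and $\mathcal D^-u(t,X')$ is the left derivative of a Lipschitz function.

For the rest of this section we therefore assume that $X$ is confined. Let \eqref{lip} hold on $K_\varrho$, and let $\mathsf w$ be a common modulus of continuity of the paths in $K$. Constants $C$ may change from line to line. For $\sigma\le\tau\le\sigma'$ define
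\begin{align*}
D(\sigma,\tau)&=X\st\tau-X\st\sigma,\qquad\qquad \mathsf H(\sigma,\tau)=u(\tau,X\st\sigma)-u(\sigma,X),\\
\mathsf R(\sigma,\tau;\sigma')&=u(\sigma',X\st\tau)-u(\sigma',X\st\sigma)-\partial u(\sigma',X\st\sigma).D(\sigma,\tau),
\end{align*}
and $\mathsf R(\sigma,\tau)=\mathsf R(\sigma,\tau;\tau)$. Then $|\mathsf H(\sigma,\tau)|\le L(\tau-\sigma)$ and $|\mathsf R|\le\frac L2|D|^2$.

\begin{lemma}\label{window}
\begin{enumerate}[(i)]
\item For $x\in K$, $v\in\W$ and $s\le r$,
\[
\big|[\partial u(r,x\st s)-\partial u(s,x)].v\st s\big|\le C\sqrt{r-s}\,|v|.
\]
\item Let $\sigma\le\tau\le\sigma'\le\sigma+h$ be stopping times in $[\hat t,T]$, with $\sigma'$ being $\F_\sigma$-measurable. Then
\begin{equation}\label{win}
V_\tau-V_\sigma=\mathsf H(\sigma,\sigma')-\mathsf H(\tau,\sigma')+\mathsf R(\sigma,\tau;\sigma')+\int_\sigma^\tau\ip{\xi_s}{dX_s},
\end{equation}
where $\xi$ is predictable and $|\xi|\le C\sqrt h+L\mathsf w(h)$.
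\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|v|\le1$, $y=x\st s$, $w=v\st s$, and $\eps\le\varrho$. For $t=s$ and $t=r$, the number $\partial u(t,y).w$ is within $L\eps/2$ of $\eps^{-1}[u(t,y+\eps w)-u(t,y)]$. These two quotients differ by at most $2L(r-s)/\eps$. Take $\eps=\varrho\sqrt{(r-s)/T}$.

(ii) The measure $\mu=\partial u(\sigma',X\st\sigma)$ is $\F_\sigma$-measurable. Approximate $D=D(\sigma,\tau)$ uniformly by the step paths $\sum_j(D(s_{j+1})-D(s_j))\one_{[s_{j+1},T]}$ on deterministic grids. Since $\mu$ has countably many atoms, dominated convergence for stochastic integrals gives
\[
\mu.D=\int_\sigma^\tau\ip{\mu([s,T])}{dX_s}.
\]
So \eqref{win} holds with $\xi_s=\mu([s,T])-\nabla u(s,X)$ on $(\sigma,\tau]$. Part (i), with $v=\rho_{s,\delta}a$ and $\delta\to0$, gives $|\mu([s,T])-\nabla u(s,X\st\sigma)|\le C\sqrt h$. Finally $|\nabla u(s,X\st\sigma)-\nabla u(s,X)|\le L\mathsf w(h)$.
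\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Let $\sigma\le\tau$ be stopping times. Define $\tau_k=(\sigma+kh)\wedge\tau$, and sum \eqref{win} over the triples $(\tau_k,\tau_{k+1},(\tau_k+h)\wedge T)$. The terms $\mathsf H$ contribute at most $L(\tau-\sigma)+2Lh$. The sum of the integrals tends to $0$ in $L^1$ as $h\to0$. By Doob's inequality,
\[
\E\sum_k|D(\tau_k,\tau_{k+1})|^2\le8\,\E[\qv M_\tau-\qv M_\sigma]+o(1).
\]
Hence $\E|V_\tau-V_\sigma|\le\E[Z_\tau-Z_\sigma]$, where $Z_t=Lt+4L\qv M_t$. Summing over refining partitions shows that $V$ has finite variation. The processes $Z\pm V$ are then continuous submartingales of finite variation, so they are nondecreasing. Thus $|dV|\le L\,dt+4L\,d\qv M$.
\end{proof}

To identify $V$ we change time. A \emph{clock} is a continuous adapted process $\Lambda$ on $[\hat t,T]$ such that, for some constant $c'$,
\[
\Lambda_{\hat t}=0,\qquad\Lambda_T\le c',\qquad dt\le d\Lambda,\qquad d\qv M+d|A|\le c'\,d\Lambda .
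\]
For $a\in\R$ put $\sigma_a=T\wedge\inf\{t\ge\hat t:\Lambda_t\ge a\}$. The maps $a\mapsto\sigma_a$, $\qv M_{\sigma_a}$, $V_{\sigma_a}$ are Lipschitz. Let $p_a$, $q_a$, $v_a$ be their upper left derivatives; these are bounded and $\F_{\sigma_a}$-measurable. We work with the measure $\mathbf m=da\otimes\P$ on $[0,c']\times\Omega$, and write
\[
D_h=D(\sigma_{a-h},\sigma_a),\qquad\E_h=\E[\,\cdot\,|\F_{\sigma_{a-h}}].
\]
By the Burkholder--Davis--Gundy inequality, $|D_h|^2/h$ is bounded in $L^2(\mathbf m)$ for $h\le1$.

We shall use the continuity of translations in the following form. Let $\zeta$ be bounded and jointly measurable, with $\zeta_a$ being $\F_{\sigma_a}$-measurable. Then $\zeta_{a-h}$ and $h^{-1}\int_{a-h}^a\zeta$ tend to $\zeta_a$ in $L^2(\mathbf m)$. Since $\E_h\zeta_{a-h}=\zeta_{a-h}$, we also have
\begin{equation}\label{transl}
\zeta^h\to\zeta\text{ in }L^1(\mathbf m)\quad\Longrightarrow\quad\E_h\zeta^h\to\zeta\text{ in }L^1(\mathbf m).
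\end{equation}
Doob's inequality gives $\E_h|D_h|^2\le8\,\E_h\int_{a-h}^aq+Ch^2$, and likewise for $D_h-P_ND_h$. Consequently
\begin{equation}\label{tails}
\lim_{N\to\infty}\limsup_{h\to0}\int\frac{|D_h-P_ND_h|^2}{h}\,d\mathbf m=0,\qquad
\lim_{h\to0}\int_{\{q_a=0\}}\frac{|D_h|^2}{h}\,d\mathbf m=0 .
\end{equation}
The first limit uses $\E\qv{M-P_NM}_T\to0$. For the second, one first replaces $\one_{\{q_a=0\}}$ by $\one_{\{q_{a-h}=0\}}$.

\begin{proposition}\label{key}
Let $\Lambda$ be a clock, and let $\Gamma$ be a bounded predictable $L(H)$-valued process. Suppose that, as $h\to0^+$,
\begin{equation}\label{crit}
h^{-1}\Big[\mathsf R(\sigma_{a-h},\sigma_a)-\tfrac12\ip{\Gamma_{\sigma_a}D_h(T)}{D_h(T)}\Big]\to0\quad\text{in $\mathbf m$-measure}.
\end{equation}
Then $h^{-1}\mathsf H(\sigma_{a-h},\sigma_a)\to v_a-\frac12q_a\Tr[\Gamma Q]_{\sigma_a}$ in $L^1(\mathbf m)$.
\end{proposition}

\begin{proof}
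\emph{Step 1.} We show that
\begin{equation}\label{ER}
h^{-1}\E_h\mathsf R(\sigma_{a-h},\sigma_a)\to\tfrac12q_a\Tr[\Gamma Q]_{\sigma_a}\quad\text{in }L^1(\mathbf m).
\end{equation}
By uniform integrability, \eqref{crit} holds in $L^1(\mathbf m)$, so we may replace $\mathsf R$ by the quadratic form. The increment of $A$ is $O(h)$ and can be dropped. By \eqref{tails} we may replace $\Gamma$ by $P_N\Gamma P_N$, with an error that vanishes as $N\to\infty$. By continuity of translations we may evaluate its finitely many entries at $\sigma_{a-h}$. Finally, the increments $\Delta M$ over $[\sigma_{a-h},\sigma_a]$ satisfy
\[
\E_h[\Delta M^i\Delta M^j]=\E_h\int_{a-h}^aq_{a'}\ip{Q_{\sigma_{a'}}e_i}{e_j}\,da'.
\]
Now \eqref{ER} follows from \eqref{transl}.

\emph{Step 2.} The time $\sigma_a$ is not known at time $\sigma_{a-h}$, so we replace it by a prediction. Fix $\eps\in(0,1]$ and put
\[
\sigma=\sigma_{a-h},\qquad\sigma'=T\wedge\big(\sigma+(p_{a-h}+\eps)h\big),\qquad\tau=\sigma_a\wedge\sigma'.
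\]
The variables $\sigma'$ and $\mathsf H(\sigma,\sigma')$ are $\F_\sigma$-measurable. Applying $\E_h$ to \eqref{win} gives
\[
\mathsf H(\sigma,\sigma')=\E_h\big[V_\tau-V_\sigma+\mathsf H(\tau,\sigma')-\mathsf R(\sigma,\tau;\sigma')\big]+o(h),
\]
with a uniform error term. After division by $h$, every term in the bracket is bounded in $L^2(\mathbf m)$.

Since $(\sigma_a-\sigma_{a-h})/h-p_{a-h}\to0$ in measure, we have $\tau=\sigma_a$ and $\sigma'-\sigma_a\le2\eps h$ outside a set whose measure tends to $0$. Where this holds, \eqref{lip} and Lemma~\ref{window}(i) give
\[
|\mathsf H(\tau,\sigma')|+|\mathsf H(\sigma,\sigma')-\mathsf H(\sigma,\sigma_a)|+|\mathsf R(\sigma,\tau;\sigma')-\mathsf R(\sigma,\sigma_a)|\le C\eps h+C\sqrt{\eps h}\,|D_h|.
\]
By \eqref{transl} and \eqref{ER}, the $L^1(\mathbf m)$ distance between $h^{-1}\mathsf H(\sigma,\sigma_a)$ and the claimed limit has upper limit at most $C\sqrt\eps$. Let $\eps\to0$.
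\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Take $\Lambda_t=t-\hat t+\qv M_t+|A|_t$. Let $\Gamma_t$ be the operator with entries \eqref{entries} at $(t,X)$ if these define an operator of norm at most $L$, and let $\Gamma_t=0$ otherwise. Then $\Gamma_{\sigma_a}$ is the vertical Hessian at $(\sigma_a,X)$ for $\mathbf m$-a.e.\ $(a,\omega)$ with $q_a>0$.

We check \eqref{crit}. Write $r=\sigma_a$ and
\[
\mathsf E(v,w)=[\partial u(r,X+v)-\partial u(r,X)].w-\ip{\Gamma_rv(r)}{w(r)}.
\]
The bracket in \eqref{crit} equals
\[
\int_0^1\big[\mathsf E(-\theta D_h,D_h)-\mathsf E(-D_h,D_h)\big]\,d\theta .
\]
For small $h$, replacing $D_h$ by $P_ND_h$ changes this by at most $8L|D_h||D_h-P_ND_h|$. The path $P_ND_h$ vanishes on $[0,r-h]$ and has norm at most $\mathsf w(h)$. So, after the replacement, the expression is $o(|D_h|^2)$ at every point where $\Gamma_r$ is the vertical Hessian. On $\{q_a=0\}$ the bracket is at most $L|D_h|^2$ in absolute value. Thus \eqref{crit} follows from \eqref{tails}.

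Next, $h^{-1}\mathsf H(\sigma_{a-h},\sigma_a)\to p_a\mathcal D^-u(\sigma_a,X)$ $\mathbf m$-a.e., the limit being read as $0$ if $p_a=0$. On $\{p_a=0\}$ this follows from \eqref{lip}. On $\{p_a>0\}$ it follows from the definition of $\mathcal D^-u$, because $\sigma_a$ avoids any given Lebesgue null set for a.e.\ $a$ with $p_a>0$. Proposition~\ref{key} now gives
\[
v_a=p_a\mathcal D^-u(\sigma_a,X)+\tfrac12q_a\Tr[\Gamma Q]_{\sigma_a}\qquad\mathbf m\text{-a.e.}
\]
Integrating over $a\in[0,\Lambda_t]$ yields \eqref{ito1}.
\end{proof}

\section{The case of SDEs with Lipschitz coefficients}\label{S4}

Let $W$ be a cylindrical Wiener process on $U$. We make the same assumption on the coefficients as \cite[Assumption 4.1]{R}.

\begin{assumption}\label{B}
The maps $b\colon[0,T]\times\W\to H$ and $\Phi\colon[0,T]\times\W\to L_2(U,H)$ are continuous, non-anticipative, and Lipschitz in the path, uniformly in time.
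\end{assumption}

For an $\F_{\hat t}$-measurable $Y$, let $X=X^{\hat t,Y}$ be the unique strong solution of
\begin{equation}\label{sde}
dX_s=b(s,X)\,ds+\Phi(s,X)\,dW_s\quad(s\ge\hat t),\qquad X\st{\hat t}=Y\st{\hat t}.
\end{equation}
Write $\Phi_s=\Phi(s,X)$. For $a\in U$ and $c\in H$, put
\[
\mathsf Q^{\delta,\eps}_t(a,c)=\eps^{-1}\big[\partial u(t,X+\eps\rho_{t,\delta}\Phi_ta)-\partial u(t,X)\big].(\rho_{t,\delta}c).
\]

\begin{theorem}\label{T2}
Under Assumptions~\ref{A} and~\ref{B}, there are a real predictable process, denoted by $\mathcal D^-u(t,X)$, and a predictable $L_2(U,H)$-valued process $\Theta$ with the following properties.
\begin{enumerate}[(i)]
\item As $h\to0^+$, $h^{-1}[u(t,X\st{(t-h)})-u(t-h,X)]\to\mathcal D^-u(t,X)$ in $dt\otimes\P$-measure on $(\hat t,T)\times\Omega$.
\item For a.e.\ $t\in(\hat t,T)$ and all $a\in U$, $c\in H$,
\[
\lim_{\delta\to0^+}\limsup_{\eps\to0^+}\E\big[1\wedge|\mathsf Q^{\delta,\eps}_t(a,c)-\ip{\Theta_ta}{c}|\big]=0 .
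\]
\item Almost surely, for all $t\in[\hat t,T]$,
\begin{equation}\label{ito2}
\begin{split}
u(t,X)=u(\hat t,X)&+\int_{\hat t}^t\Big(\mathcal D^-u(s,X)+\ip{\nabla u(s,X)}{b(s,X)}+\tfrac12\Tr[\Phi_s^*\Theta_s]\Big)ds\\
&+\int_{\hat t}^t\ip{\nabla u(s,X)}{\Phi_s\,dW_s}.
\end{split}
\end{equation}
\end{enumerate}
If $u(t,\cdot)$ is twice G\^ateaux differentiable for every $t$, then $\Theta_t=\Gamma\Phi_t$ a.e., where $\Gamma$ is the operator of Proposition~\ref{suff}(i) at $(t,X)$.
\end{theorem}

The proof uses shifts of the noise. Assume for now that $Y$ is bounded. Let $\F^0_s$ be the completed $\sigma$-algebra generated by $Y$ and the increments of $W$ on $[\hat t,s]$. Let $k\colon[0,T]\to U$ be Lipschitz and zero on $[0,\hat t]$. For an $\F^0_T$-measurable $F=F(Y,W)$, put $\mathsf T_kF=F(Y,W+k)$. The Cameron--Martin theorem gives
\begin{equation}\label{CM}
\|\mathsf T_kF\|_1\le\exp\Big(\frac12\int_0^T|\dot k|^2ds\Big)\|F\|_2 .
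\end{equation}
Moreover, $\mathsf T_kX$ solves \eqref{sde} with $W+k$ in place of $W$. The next lemma is a standard fact of Malliavin calculus (compare \cite{S}).

\begin{lemma}\label{mall}
Let $F\in L^2(\F^0_T)$ satisfy $\|\mathsf T_{\eps k}F-F\|_2=O(\eps)$ as $\eps\to0^+$. Then $\eps^{-1}(\mathsf T_{\eps k}F-F)$ converges, in $L^1$ and weakly in $L^2$, to a variable $\mathsf D_kF$. This variable is linear in $k$, and
\begin{equation}\label{ftc}
\mathsf T_{\theta k}F-F=\int_0^\theta\mathsf T_{sk}\mathsf D_kF\,ds\qquad(\theta\ge0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CM} and the density of bounded continuous cylindrical functions, $s\mapsto\mathsf T_{sk}$ is strongly continuous from $L^2$ to $L^1$. Let the quotients $F_n$ converge weakly in $L^2$ to $F'$ along a sequence $\eps_n\to0$. Then
\[
\int_0^\theta\mathsf T_{sk}F_n\,ds=\frac1{\eps_n}\Big(\int_\theta^{\theta+\eps_n}-\int_0^{\eps_n}\Big)\mathsf T_{sk}F\,ds .
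\]
Passing to the limit gives \eqref{ftc} with $\mathsf D_kF=F'$, and \eqref{ftc} implies the convergence. Linearity follows from the identity $\E[\zeta\,\mathsf D_kF]=\E[F(\zeta\int\ip{\dot k}{dW}-\mathsf D_k\zeta)]$, valid for bounded smooth cylindrical $\zeta$.
\end{proof}

\begin{proposition}\label{blow}
Let $Y$ be bounded and $r\in(\hat t,T]$. Let $G\colon\W\to\W^*$ be $L$-Lipschitz, with $G(x)=G(x\st r)$ and $G(x)$ carried by $[0,r]$. Then there is an $\F^0_r$-measurable random operator $\Gamma\in L(H)$, with $|\Gamma|\le L$ and $\Gamma=0$ on $(\operatorname{ran}\Phi_r)^\perp$, such that the following hold.
\begin{enumerate}[(i)]
\item For $a\in U$ and $c\in H$,
\[
\lim_{\delta\to0^+}\limsup_{\eps\to0^+}\big\|\eps^{-1}[G(X+\eps\rho_{r,\delta}\Phi_ra)-G(X)].(\rho_{r,\delta}c)-\ip{\Gamma\Phi_ra}{c}\big\|_1=0 .
\]
\item With $t=r-h$ and $D=X\st r-X\st t$, as $h\to0^+$,
\[
\frac1h\Big\{\int_0^1[G(X\st t+\theta D)-G(X\st t)].D\,d\theta-\frac12\ip{\Gamma D(r)}{D(r)}\Big\}\to0\quad\text{in }L^1.
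\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb V=\{y\in C([0,1],H):y(0)=0\}$. For a path $y$ on $[0,1]$ starting at $0$, write $y^h(s)=y(\rho_{r,h}(s))$. This is $y$ run on the window $[r-h,r]$.

\emph{Step 1: shifts near $r$.} Let $k$ be Lipschitz, zero on $[0,r-\delta]$ and constant on $[r,T]$, with $\Var k\le\delta^{1/4}$. Put $Z=\mathsf T_kX\st r-X\st r$. Subtracting the two equations and using Assumption~\ref{B}, we get
\[
\Big\|Z-\int_0^\cdot\Phi_s\,dk_s\Big\|_2\le C\big(\delta+\sqrt\delta+\Var k\big)\|Z\|_2 .
\]
Also $\|\int_0^\cdot\Phi_s\,dk_s-\Phi_rk\|_2\le\Var k\cdot\sup_{s\in[r-\delta,r]}\|\Phi_s-\Phi_r\|_2$. Hence there are $\delta_0\in(0,r-\hat t)$ and a function $\gamma$ with $\gamma(0^+)=0$ such that, for $\delta\le\delta_0$,
\begin{equation}\label{shift}
\|\mathsf T_kX\st r-X\st r-\Phi_rk\|_2\le\gamma(\delta)\Var k .
\end{equation}

\emph{Step 2: construction of $\Gamma$.} Let $k$ be as in Step 1, but with no restriction on $\Var k$. Then \eqref{shift} applies to $\eps k$ for small $\eps$. By Lemma~\ref{mall}, $\mathsf D_k(G(X).z)$ exists for every $z\in\W$, and
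\begin{equation}\label{quot}
\limsup_{\eps\to0^+}\big\|\eps^{-1}[G(X+\eps\Phi_rk)-G(X)].z-\mathsf D_k(G(X).z)\big\|_1\le L|z|\gamma(\delta)\Var k .
\end{equation}
Let $\xi_k$ be a weak $L^2$ limit point of $|\eps^{-1}(\mathsf T_{\eps k}X\st r-X\st r)-\Phi_rk|$. Then $|\mathsf D_k(G(X).z)|\le L|z|(|\Phi_rk|+\xi_k)$ almost surely. Letting $z$ run through a countable dense $\mathbb Q$-linear subspace of $\W$, we obtain a random measure $\nu_k$ on $[0,r]$ such that $\nu_k.z=\mathsf D_k(G(X).z)$ and
\begin{equation}\label{nu}
|\nu_k|\le L(|\Phi_rk|+\xi_k),\qquad\|\xi_k\|_2\le\gamma(\delta)\Var k .
\end{equation}

Let $E$ be the Banach space of weak$^*$ $\F^0_r$-measurable random elements $\nu$ of $\W^*$, carried by $[0,r]$, with norm $\|\nu\|_2<\infty$. Taking expectations in \eqref{orl} shows that $E$ satisfies \eqref{orl}. By \eqref{nu}, Lemma~\ref{conc} applies with $|\cdot|_*=\Var$ to each map $k\mapsto\nu_{ke'_m}$. Call the resulting limit $\nu^m$, and define $\Theta e'_m=\nu^m(\{r\})$. For $k\in C^1([0,1],U_N)$ with $k(0)=0$, and for $z\in\mathbb V$, we obtain
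\begin{equation}\label{nulim}
\nu_{k^h}.z^h\to\ip{\Theta k(1)}{z(1)}\quad\text{in }L^2\text{ as }h\to0 .
\end{equation}

Take $k(s)=sa$, so that $k^h=\rho_{r,h}a$. Then \eqref{nu} and \eqref{nulim} give $|\Theta a|\le L|\Phi_ra|$, almost surely, for all finite rational combinations $a$ of the $e'_m$. So $\Theta=\Gamma\Phi_r$ for a unique operator $\Gamma$ that vanishes on $(\operatorname{ran}\Phi_r)^\perp$, and $|\Gamma|\le L$. It is measurable because
\begin{equation}\label{pinv}
\Gamma=\lim_{\eps\to0^+}\Theta\Phi_r^*(\eps+\Phi_r\Phi_r^*)^{-1}\quad\text{strongly}.
\end{equation}
Assertion (i) follows from \eqref{quot} and \eqref{nulim} for $a\in U_N$, and by density for all $a$.

\emph{Step 3: the rescaled error is asymptotically shift invariant.} Let $t=r-h$ and $\Gamma_h=\E[\Gamma|\F^0_t]$. Then $|\Gamma_h|\le L$. By martingale convergence, $\Gamma_h\to\Gamma$ strongly, in probability. For $y,z\in\mathbb V$ define the $\F^0_t$-measurable variable
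\[
\mathsf F_h(y,z)=h^{-1/2}\big[G(X\st t+\sqrt h\,y^h)-G(X\st t)\big].z^h-\ip{\Gamma_hy(1)}{z(1)} .
\]
It is linear in $z$, and
\begin{equation}\label{Flip}
\mathsf F_h(0,z)=0,\qquad|\mathsf F_h(y,z)-\mathsf F_h(y',z)|\le2L|y-y'||z| .
\end{equation}
For $s\in[0,1]$ put
\[
w_h(s)=h^{-1/2}(W_{t+hs}-W_t),\qquad\beta_h=\Phi_tw_h,\qquad\bar D_h(s)=h^{-1/2}(X_{t+hs}-X_t).
\]
Then $w_h$ is a cylindrical Wiener process independent of $\F_t$. We have $\Phi_t\to\Phi_r$, almost surely and in $L^2$, and $\|\bar D_h-\beta_h\|_2\to0$.

Fix $k$ and $z$ as in \eqref{nulim}. Put $\kappa=\sqrt h\,k^h$ and $F=G(X).z^h$. The integral $\int|\dot\kappa|^2$ does not depend on $h$. The variable $\zeta_h=\ip{\Gamma_h\Phi_tk(1)}{z(1)}$ is $\F^0_t$-measurable, so the shifts $\mathsf T_{s\kappa}$ leave it unchanged. By \eqref{ftc}, \eqref{CM} and \eqref{nulim},
\[
\big\|h^{-1/2}(\mathsf T_\kappa F-F)-\zeta_h\big\|_1\le C\|\nu_{k^h}.z^h-\zeta_h\|_2\to0 .
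\]
By \eqref{shift}, $\mathsf T_\kappa X\st r=X\st r+\sqrt h\,\Phi_tk^h+o(\sqrt h)$ in $L^2$. Therefore
\begin{equation}\label{inv}
\mathsf F_h(\beta_h+\Phi_tk,z)-\mathsf F_h(\beta_h,z)\to0\quad\text{in }L^1 .
\end{equation}

\emph{Step 4: small balls.} Fix $\eta>0$. The event
\[
\mathcal B_h=\{|\mathsf F_h(\Phi_tk,z)|>(4L|z|+1)\eta\}
\]
belongs to $\F_t$. On $\mathcal B_h\cap\{|\beta_h|<\eta\}$, the difference in \eqref{inv} exceeds $\eta$ in absolute value, by \eqref{Flip}. Hence
\[
\E[\one_{\mathcal B_h}\pi(\Phi_t)]=\P(\mathcal B_h,\ |\beta_h|<\eta)\to0,
\]
where $\pi(\Psi)=\P(|\Psi w_h|<\eta)$ for deterministic $\Psi\in L_2(U,H)$. The function $\pi$ does not depend on $h$ and is lower semicontinuous. It is strictly positive, since a centred Gaussian measure on a separable Banach space charges every ball about $0$. Thus $\liminf_h\pi(\Phi_t)\ge\pi(\Phi_r)>0$ almost surely, and so $\P(\mathcal B_h)\to0$. We have proved that $\mathsf F_h(\Phi_tk,z)\to0$ in probability.

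\emph{Step 5: conclusion.} By \eqref{Flip} and finite nets, the last convergence is uniform over $k$ in a compact subset of $\{k\in C([0,1],U_N):k(0)=0\}$ and $z$ in a compact subset of $\mathbb V$. Let $w_h^N$ be the projection of $w_h$ onto $U_N$. Its law does not depend on $h$, and $\beta_h$ converges in law. By tightness, $\mathsf F_h(\theta\Phi_tw^N_h,\beta_h)\to0$ in probability for every $\theta\in[0,1]$. Doob's inequality gives
\[
\limsup_{h\to0}\|\beta_h-\Phi_tw_h^N\|_2^2\le4\,\E\sum_{m>N}|\Phi_re'_m|^2,
\]
and the right side tends to $0$ as $N\to\infty$. Hence $\mathsf F_h(\theta\bar D_h,\bar D_h)\to0$ in probability.

These variables are bounded by $2L|\bar D_h|^2$, which is uniformly integrable. So $\int_0^1\mathsf F_h(\theta\bar D_h,\bar D_h)\,d\theta\to0$ in $L^1$. This is (ii) with $\Gamma_h$ in place of $\Gamma$. Since $\bar D_h(1)$ is tight in $H$, we may replace $\Gamma_h$ by $\Gamma$.
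\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $K$ be admissible, and let \eqref{lip} hold on $K_\varrho$. Replacing $Y$ by $0$ off $\Omega_0=\{Y\st{\hat t}\in K\}$ does not change $X$ on $\Omega_0$, so we may take $Y$ bounded. Let $\chi$ be a Lipschitz function equal to $1$ on $K_{\varrho/2}$ and to $0$ outside $K_\varrho$. For each $r$, apply Proposition~\ref{blow} to $G(x)=\chi(x\st r)\,\partial u(r,x)$. Its Lipschitz constant is bounded independently of $r$.

On $\{X\st r\in K\}$, the quotient in Proposition~\ref{blow}(i) equals $\mathsf Q_r^{\delta,\eps}(a,c)$ for small $\eps$, and the integral in Proposition~\ref{blow}(ii) equals $\mathsf R(r-h,r)$. Put $\Theta_r=\Gamma\Phi_r$ on this event. The limit property makes the definitions for different $K$ consistent, and it gives (ii) for every $r$. The quotients $\mathsf Q^{\delta,\eps}$ are predictable. By Fatou's lemma and dominated convergence, a diagonal sequence of them converges in $dt\otimes\P$-measure. This provides a predictable version of $\Theta$, and then one of $\Gamma$ by \eqref{pinv}.

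Now consider the confined process $X'$ of \eqref{loc}, with $c$ large. Since $b$ and $\Phi$ are bounded on $[0,T]\times K$, $\Lambda_t=t-\hat t$ is a clock for $X'$. Condition \eqref{crit} holds with the process $\one_{\Omega_0}\one_{\{t\le\tau_0\}}\Gamma_t$, set to $0$ on the null set where its norm exceeds the Lipschitz bound. Indeed, on $\Omega_0$ and up to $\tau_0$ it follows from Proposition~\ref{blow}(ii), and elsewhere both terms vanish for small $h$. Proposition~\ref{key} then shows that, on $\{X\in K\}$,
\[
h^{-1}\mathsf H(t-h,t)\to\frac{dV_t}{dt}-\frac12\Tr[\Phi_t^*\Theta_t]\quad\text{in measure}.
\]
Since $\P(X\in K)$ can be made arbitrarily close to $1$, this proves (i) and (iii). The last assertion follows from (ii) and Proposition~\ref{suff}(i).
\end{proof}

\section{Application to path-dependent PDEs}\label{S5}

In addition to Assumption~\ref{B}, suppose that $b(t,\cdot)$, $\Phi(t,\cdot)$ and $f\colon\W\to\R$ are Fr\'echet differentiable, with derivatives bounded and Lipschitz uniformly in $t$. Define $\varphi(t,x)=\E f(X^{t,x})$. In \cite[Theorem 5.9]{R}, the regularity of $\varphi$ needed for the It\=o formula is verified for additive noise and a drift of convolution type. Theorem~\ref{T2} removes both restrictions, but the equation is then obtained along trajectories and not at every point.

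Call a function $u$ satisfying Assumption~\ref{A} a \emph{strong solution} of the Kolmogorov equation if $u(T,\cdot)=f$ and, along every $X=X^{t,x}$,
\begin{equation}\label{kol}
\mathcal D^-u(s,X)+\ip{\nabla u(s,X)}{b(s,X)}+\tfrac12\Tr[\Phi_s^*\Theta_s]=0\quad\text{a.e.\ on }(t,T)\times\Omega .
\end{equation}
The derivatives here are those of Theorem~\ref{T2}.

\begin{theorem}\label{T3}
The function $\varphi$ is the unique strong solution of polynomial growth. Moreover,
\[
f(X^{t,x})=\varphi(t,x)+\int_t^T\ip{\nabla\varphi(s,X^{t,x})}{\Phi(s,X^{t,x})\,dW_s}.
\]
\end{theorem}

\begin{proof}
Let $Z^v$ solve the equation obtained by linearizing \eqref{sde} at $X^{t,x}$, with initial path $v\st t$. Gronwall's lemma gives $\|Z^v\|_4+\|X^{t,x+v}-X^{t,x}\|_4\le C|v|$, and then $\|X^{t,x+v}-X^{t,x}-Z^v\|_2\le C|v|^2$. Hence $\ell_x(v)=\E[\partial f(X^{t,x}).Z^v]$ satisfies $|\ell_x|\le C$ and
\begin{equation}\label{tay}
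|\varphi(t,x+v)-\varphi(t,x)-\ell_x(v)|\le C|v|^2 .
\end{equation}
Apply \eqref{tay} to the pairs of points $(x,y)$, $(y,y+v)$ and $(x,y+v)$, with $|v|=|x-y|$. This gives $|\ell_x-\ell_y|\le6C|x-y|$.

For $s\le t$, the flow property gives $\varphi(s,x)=\E\varphi(t,X^{s,x})$. Put $D=X^{s,x}\st t-x\st s$. By \eqref{tay},
\[
|\varphi(s,x)-\varphi(t,x\st s)|\le C\big(|\E D|+\E|D|^2\big)\le C'(1+|x|^2)(t-s).
\]
So $\varphi$ satisfies Assumption~\ref{A}, and it has linear growth. The process $\varphi(\cdot,X^{t,x})$ is a martingale, so the drift in \eqref{ito2} vanishes. This proves \eqref{kol} and the representation.

If $u$ is a strong solution of polynomial growth, then $u(\cdot,X^{t,x})$ is a local martingale by \eqref{ito2}, and it is dominated by an integrable variable. Hence $u(t,x)=\E f(X^{t,x})$.
\end{proof}

\section{The case of a non-Lipschitz drift}\label{S6}

In this section $T=1$, $U=\R$, $H=\R\times\R\times\mathbb C\cong\R^4$, and $\Phi=(0,1,0)$. We write paths as $x=(x^0,x^1,x^2)$ and extend them by constants outside $[0,1]$.

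\begin{theorem}\label{T4}
Let $\varpi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\varpi(s)/s\to\infty$ as $s\to0^+$. There exist
\begin{itemize}
\item a bounded, continuous, non-anticipative $b$ with $|b(t,x)-b(t,y)|\le\varpi(|x-y|)$, and
\item a bounded $f\in\mathcal G^2$ with bounded first and second derivatives,
\end{itemize}
such that $dX=b(t,X)\,dt+\Phi\,dW$, $X_0=0$, has a unique solution and, for $t\in[\frac34,1]$,
\begin{equation}\label{jet}
f(X\st t)=0,\qquad\partial f(X\st t)=0,\qquad\partial^2f(X\st t).(v,w)=v^1(1)w^1(1).
\end{equation}
\end{theorem}

\begin{remark}
Put $u(t,x)=f(x\st t)$. It satisfies Assumption~\ref{A}, and $\mathcal D^-u=0$. On $[\frac34,1]$ we have $\nabla u(t,X)=0$, and the limit in Theorem~\ref{T2}(ii) exists and equals $\Phi$. So formula \eqref{ito2} between the times $\frac34$ and $1$ would read $0=\frac18$.

The derivatives of $u$ at $(t+h,x\st t)$ in the directions $\rho_{t,\delta}a$ do not depend on $h\ge0$. Thus $u$ also has the right-continuity in time required in \cite{R}, and only the continuity of the extension fails. In particular, the vertical Hessian in Theorem~\ref{T1} cannot be replaced by the operator of Proposition~\ref{suff}(i), even when $u(t,\cdot)\in\mathcal G^2$.
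\end{remark}

\begin{proof}
The drift records past values of $W$ in $X^2$ at every scale, and $f$ measures how far a path is from agreeing with this record.

\emph{Step 1: parameters.} Put $\delta_n=4^{-n}$ for $n\ge1$. We choose $\lambda_n$, $\underline s_n$ and $\phi_n$ inductively. Take $\lambda_n\in(0,8^{-n}]$ so small that
\[
\varpi(s)\ge4\cdot8^ns\quad\text{for }s\le2\lambda_n,\qquad\text{and}\qquad\lambda_n^2\le\underline s_{n-1}\quad\text{if }n\ge2 .
\]
Put $\overline s_n=16^{-n}\lambda_n^2$. Take $\underline s_n\in(0,\overline s_n)$ and a smooth $\phi_n\colon[0,\infty)\to[0,1]$ with
\[
\phi_n=1\text{ on }[0,\underline s_n],\qquad\phi_n=0\text{ on }[\overline s_n,\infty),\qquad|s\phi_n'(s)|+|s^2\phi_n''(s)|\le4^{-n}.
\]
A sufficiently slowly varying function of $\log s$ has these properties.

\emph{Step 2: the process.} Let $\beta\in C^1(\R)$ vanish outside $[0,1]$ and equal $8s^2$, $1-8(s-\frac12)^2$ and $8(1-s)^2$ on $[0,\frac14]$, $[\frac14,\frac34]$ and $[\frac34,1]$, respectively. Then $|\beta'|\le4$. Define $b=(1,0,b^2)$, where
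\[
b^2(t,x)=\sum_{n\ge1}\frac{\lambda_n}{\delta_n}\sum_{k\ge0}e^{ix^1(k\delta_n)/\lambda_n}\,\beta'(t/\delta_n-k).
\]
This function is bounded, continuous and non-anticipative. When $x$ is replaced by $y$, its $n$-th term changes by at most $4\cdot4^n\min\{2\lambda_n,|x-y|\}\le2^{-n}\varpi(|x-y|)$. The equation is triangular, and its solution is
\[
X^0_t=t,\qquad X^1_t=W_t,\qquad X^2_t=\sum_{n\ge1}\sum_{k\ge0}\lambda_ne^{iW_{k\delta_n}/\lambda_n}\beta(t/\delta_n-k).
\]

For $k\in\mathbb Z$ define the third difference
\[
\ell_{n,k}(y)=y(k\delta_n)-3y((k+\tfrac14)\delta_n)+3y((k+\tfrac12)\delta_n)-y((k+\tfrac34)\delta_n).
\]
It takes the value $1$ on $\beta(\cdot/\delta_n-k)$ and annihilates every other bump $\beta(\cdot/\delta_m-j)$. Indeed, for $m<n$ the bump is a polynomial of degree at most two on $[k\delta_n,(k+1)\delta_n]$, and in the remaining cases it vanishes at the four points. Hence
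\begin{equation}\label{code}
\ell_{n,k}(X^2)=\lambda_ne^{iW_{k\delta_n}/\lambda_n}\qquad(0\le k<4^n).
\end{equation}

\emph{Step 3: one scale.} Choose a smooth $\eta$, supported in $[1,3]$, with $\sum_k\eta(s-k)^2=1$. Choose a smooth, compactly supported $\psi\colon\mathbb C\to\mathbb C$ with $\psi(z)=z$ for $|z|\le1$. Put
\[
\alpha_{n,k}(x)=x^1(k\delta_n)-x^1((k+3)\delta_n)+x^1(1).
\]
Define $\Xi_n\colon\W\to\ell^2(\mathbb Z,\mathbb C)$, the target being viewed as a real Hilbert space, by
\[
\Xi_n(x)_k=\lambda_n\,\eta\big(x^0(1)/\delta_n-k\big)\Big[e^{i\alpha_{n,k}(x)/\lambda_n}-\psi\big(\ell_{n,k}(x^2)/\lambda_n\big)\Big].
\]
This map is Fr\'echet smooth, and at most two of its components are nonzero at any point. Since $\lambda_n\le\delta_n$, there is a constant $C$ independent of $n$ such that
\[
|\Xi_n|\le C\lambda_n,\qquad|\partial\Xi_n|\le C,\qquad|\partial^2\Xi_n|\le C/\lambda_n .
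\]

Let $\mathsf w_v$ be the modulus of continuity of $v$. We have $|\alpha_{n,k}(v)-v^1(1)|+|\ell_{n,k}(v^2)|\le C\mathsf w_v(3\delta_n)$ and $\lambda_n/\delta_n\le2^{-n}$. Therefore
\[
(\partial\Xi_n(x).v)_k=\eta\big(x^0(1)/\delta_n-k\big)\,ie^{i\alpha_{n,k}(x)/\lambda_n}v^1(1)+O\big(\mathsf w_v(3\delta_n)+2^{-n}|v|\big),
\]
again with at most two nonzero components. Put
\[
B_n(x)(v,w)=\ip{\partial\Xi_n(x).v}{\partial\Xi_n(x).w},\qquad B(v,w)=v^1(1)w^1(1).
\]
Then $|B_n|\le C$, and
\begin{equation}\label{Bn}
B_n(x)(v,w)\to B(v,w)\quad\text{uniformly for $x\in\W$ and for $v,w$ in compact sets}.
\end{equation}

Now let $x=X\st t$ with $t\ge\frac34$, so that $x^0(1)=t$. If $\eta(t/\delta_n-k)\ne0$, then $k\ge0$ and $(k+1)\delta_n<t<(k+3)\delta_n$. In that case $\alpha_{n,k}(x)=W_{k\delta_n}$ and $\ell_{n,k}(x^2)=\ell_{n,k}(X^2)$. By \eqref{code},
\begin{equation}\label{zero}
\Xi_n(X\st t)=0\quad\text{for all }n .
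\end{equation}

\emph{Step 4: gluing the scales.} Put $g_n=\frac12|\Xi_n|^2$, $g_0=0$, $B_0=0$, and
\[
s_n=g_1+\dots+g_n,\qquad\chi_n=\phi_n(s_n),\qquad f_N=\sum_{n\le N}\chi_n(g_n-g_{n-1}).
\]
If $\chi_{n+1}\ne0$, then $s_n\le s_{n+1}<\overline s_{n+1}\le\underline s_n$, so $\chi_n=1$. Thus $1\ge\chi_1\ge\chi_2\ge\dots\ge0$.

By Step 3, $|\partial g_n|\le C\sqrt{g_n}$ and $|\partial^2g_n-B_n|\le C\sqrt{g_n}/\lambda_n\le C$. Hence $|\partial s_n|\le C\sqrt{ns_n}$ and $|\partial^2s_n|\le Cn$. The choice of $\phi_n$ then gives
\[
\sqrt{s_n}\,|\partial\chi_n|\le C\sqrt n\,4^{-n},\qquad s_n|\partial^2\chi_n|\le Cn4^{-n}.
\]
On the support of $\chi_n$ we have $g_n+g_{n-1}\le s_n\le16^{-n}\lambda_n^2$, and $\lambda_n\le\lambda_{n-1}$ if $n\ge2$. So the $n$-th summand of $f_N$ and its gradient are bounded by $C\lambda_n$, and
\[
\partial^2[\chi_n(g_n-g_{n-1})]=\chi_n(B_n-B_{n-1})+E_n,\qquad|E_n|\le Cn4^{-n}.
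\]
In particular $f_N$ and $\partial f_N$ converge uniformly, to a bounded function $f$ and its bounded gradient. Summation by parts gives
\[
\partial^2f_N=\chi_1B+\sum_{n<N}(\chi_n-\chi_{n+1})(B_n-B)+\chi_N(B_N-B)+\sum_{n\le N}E_n .
\]
The weights $\chi_n-\chi_{n+1}$ are nonnegative and their sum is at most $1$. So $\partial^2f_N$ is uniformly bounded. By \eqref{Bn}, $\partial^2f_N(x).(v,w)$ converges uniformly for $x\in\W$ and for $v,w$ in compact sets. It follows that $f\in\mathcal G^2$, and that $\partial^2f$ is this bounded limit.

Finally, let $x=X\st t$ with $t\ge\frac34$. By \eqref{zero}, $\chi_1=\dots=\chi_N=1$ in a neighbourhood of $x$, so $f_N=g_N$ there. Hence $f_N(x)=0$, $\partial f_N(x)=0$ and $\partial^2f_N(x)=B_N(x)$. Letting $N\to\infty$ gives \eqref{jet}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} H. Ahn, Semimartingale integral representation, \emph{Ann. Probab.} 25 (1997), 997--1010.
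\bibitem{BLT} B. Bouchard, G. Loeper and X. Tan, A $\mathbb C^{0,1}$-functional It\^o's formula and its applications in mathematical finance, arXiv:2101.03759.
\bibitem{CF10} R. Cont and D.-A. Fourni\'e, Change of variable formulas for non-anticipative functionals on path space, \emph{J. Funct. Anal.} 259 (2010), 1043--1072.
\bibitem{CF13} R. Cont and D.-A. Fourni\'e, Functional It\^o calculus and stochastic integral representation of martingales, \emph{Ann. Probab.} 41 (2013), 109--133.
\bibitem{CK} R. Cont and A. Khaledian, A stochastic Taylor expansion for functionals of continuous martingales, arXiv:2612.01315.
\bibitem{D} B. Dupire, Functional It\^o calculus, \emph{Quant. Finance} 19 (2019), 721--729.
\bibitem{ES} O. Enchev and D. W. Stroock, Rademacher's theorem for Wiener functionals, \emph{Ann. Probab.} 21 (1993), 25--33.
\bibitem{GK} B. Gess and V. Konarovskyi, Higher-order Gaussian approximations on path space for the simple symmetric exclusion process, arXiv:2610.13308.
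\bibitem{HV} C. Houdr\'e and J. V\'iquez, An optimal functional It\^o's formula for L\'evy processes, arXiv:2406.00601.
\bibitem{IP} P. Imkeller and D. J. Pr\"omel, Existence of L\'evy's area and pathwise integration, arXiv:1404.3645.
\bibitem{K} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{Me} M. M\'etivier, \emph{Semimartingales}, de Gruyter, 1982.
\bibitem{Mo} S.-E. A. Mohammed, \emph{Stochastic Functional Differential Equations}, Pitman, 1984.
\bibitem{R} M. Rosestolato, Functional It\=o calculus in Hilbert spaces and application to path-dependent Kolmogorov equations, arXiv:1606.06326.
\bibitem{S} H. Sugita, On a characterization of the Sobolev spaces over an abstract Wiener space, \emph{J. Math. Kyoto Univ.} 25 (1985), 717--725.
\bibitem{Wh} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935), 514--517.
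\end{thebibliography}

\end{document}
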